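\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Nm}{\mathcal N}
\newcommand{\tK}{\widetilde K}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Alexander polynomials of lifts of knots in lens spaces]
{Alexander polynomials of lifts of knots in lens spaces: unimodular roots and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot generating $H_1(L(p,q))$, and let $\tK$ be its lift to $S^3$. Przytycki and Yasuhara showed that if $\Delta_{\tK}=1$, then $K$ has the self-linking number of a Heegaard core. For every generator of $H_1$, we determine exactly how many roots $\Delta_{\tK}$ can have on the unit circle. The minimum is zero only for the classes of the cores. We also determine exactly when two pairs (lens space, generator) of order $p$ contain knots whose lifts have the same Alexander polynomial. If $p$ is a prime power or twice one, $\Delta_{\tK}$ detects the core classes, and for all other classes it determines the lens space and the class. For every other $p$ this fails.
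\end{abstract}

\maketitle

\section{Introduction}

Fix $p\ge2$, and put $\zeta=e^{2\pi i/p}$ and $\Lambda=\Z[t^{\pm1}]$. For $a,b$ prime to $p$, let $g_{a,b}(z_1,z_2)=(\zeta^az_1,\zeta^bz_2)$ act on $S^3\subset\C^2$. Let $L(p,q)=S^3/\br{g_{1,q}}$, and identify its first homology with the deck group. Knots are smooth and oriented.

A knot $K\subset L(p,q)$ is \emph{primitive} if it generates $H_1$. Its preimage $\tK\subset S^3$ is then a knot with free period $p$, and $[K]=g_{a,b}$ for units $a,b$ modulo $p$ with $b\equiv qa$. We call $(a,b)$ the \emph{type} of $K$. It records both the lens space and the homology class. Alexander polynomials are normalized by $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$.

Every type can be represented by coprime positive integers $a,b$. The torus knot $T(a,b)$, given by $\theta\mapsto(e^{ia\theta},e^{ib\theta})/\sqrt2$, then covers a knot $K_{a,b}$ of type $(a,b)$. Since $T(a,b)$ links its parallel on the torus $ab$ times, the class of type $(a,b)$ has self-linking number $ab/p\in\Q/\Z$.

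A type is a \emph{core type} if $a\equiv\pm1$ or $b\equiv\pm1\pmod p$. These are the classes of the cores of the two Heegaard solid tori. Their self-linking numbers are $q/p$ and $\bar q/p$, where $q\bar q\equiv1\pmod p$.

\subsection*{Known results}
Przytycki and Yasuhara \cite[Theorem 1]{PY} showed that
\[
\Delta_{\tK}=1\quad\Longrightarrow\quad \lk([K],[K])\in\{q/p,\ \bar q/p\},
\]
and deduced the classification of lens spaces. Their tool is a congruence for $\Delta_{\tK}$ modulo $(r,t^n-1)$, where $n\mid p$ is a power of a prime $r$.

More is known about the Alexander polynomial $f_K$ of the exterior of $K$ itself. By work of Fox and Brody \cite{Br}, its residue modulo $t^p-1$ depends only on $[K]$. This residue is that of a torus knot; see also \cite{Ka} and \cite[Theorem 2.3]{Ta}. By Franz's independence lemma it determines the type, up to the relation $\sim_p$ defined below. Hartley \cite{Ha} proved that $\Delta_{\tK}(t^p)=\pm\prod_k f_K(\zeta^kt)$. Together these facts show that $\Delta_{\tK}=1$ forces a core type. In general, however, $\Delta_{\tK}$ does not determine $f_K$.

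Boyle, Rouse and Williams \cite{BRW} analyse which orders $p$ are allowed by Hartley's factorization. Chbili \cite{Ch} gives HOMFLY congruences that depend on $q$, for $p$ prime. Boyle and Musyt \cite{BM} prove that $K$ has core type if and only if $\tK$ bounds a smooth equivariant orientable surface in the $4$-ball.

\subsection*{New results}
Let $u(f)$ be the number of roots of $f$ on the unit circle, counted with multiplicity. Represent a type by coprime positive integers $a,b$. For $0<j<ab$ put
\[
\varepsilon(j)=\begin{cases}
0&\text{if $a\mid j$ or $b\mid j$},\\
1&\text{if $j=xa+yb$ with integers $x,y>0$},\\
-1&\text{otherwise}.
\end{cases}
\]
Up to a constant factor, these are the signature jumps of $T(a,b)$ \cite{Li}. Define
\[
c_k=\sum_{j\equiv k\ (\mathrm{mod}\ p)}\varepsilon(j),
\qquad
\nu_p(a,b)=\sum_{k\in\Z/p}|c_k|.
\]
By Lemma \ref{nu}, these numbers depend only on the type.

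\begin{mainthm}\label{A}
Fix a type $(a,b)$ and put $\nu=\nu_p(a,b)$. As $K$ ranges over the knots of this type, the set of values of $u(\Delta_{\tK})$ is exactly
\[
\{\nu,\nu+2,\nu+4,\dots\}\ \text{ for $p$ odd},\qquad
\{\nu,\nu+4,\nu+8,\dots\}\ \text{ for $p$ even}.
\]
Moreover, $\nu=0$ if and only if $(a,b)$ is a core type.
\end{mainthm}

The following special case already contains \cite[Theorem 1]{PY}.

\begin{corollary}\label{noroots}
If $K\subset L(p,q)$ is primitive and $\Delta_{\tK}$ has no root on the unit circle, then $K$ is homologous to a Heegaard core. In particular, $\lk([K],[K])$ is $q/p$ or $\bar q/p$.
\end{corollary}

If $ab\le p$, no cancellation occurs in the $c_k$, and $\nu_p(a,b)=(a-1)(b-1)$. In general $\nu$ can be of order $p^2$; see \eqref{growth}. The conditions of Fox--Brody and Hartley cannot give a bound larger than $p$, since every symmetric Laurent polynomial is congruent modulo $t^p-1$ to a symmetric one of breadth at most $p$.

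Our second theorem replaces the polynomial $1$ by an arbitrary polynomial. Write $(a,b)\sim_n(a',b')$ if, modulo $n$, one of the following holds:
\begin{itemize}
\item each of the two pairs has an entry equal to $\pm1$;
\item $\{\pm a,\pm b\}=\{\pm a',\pm b'\}$.
\end{itemize}

\begin{mainthm}\label{B}
\leavevmode
\begin{enumerate}
\item Let $n\mid p$ be a power of a prime $r$, and let $K,K'$ have types $\tau,\tau'$. Then
\[
\Delta_{\tK}\equiv\Delta_{\tK'}\pmod{(r,t^n-1)}
\quad\Longleftrightarrow\quad \tau\sim_n\tau'.
\]
\item Let $\tau_0,\dots,\tau_l$ be types. There are knots $K_i$ of type $\tau_i$ with $\Delta_{\tK_0}=\dots=\Delta_{\tK_l}$ if and only if $\tau_i\sim_n\tau_0$ for every $i$ and every prime power $n\mid p$.
\end{enumerate}
\end{mainthm}

\begin{corollary}\label{rigid}
Suppose that $p$ is a prime power or twice a prime power. Let $K\subset L(p,q)$ and $K'\subset L(p,q')$ be primitive knots with $\Delta_{\tK}=\Delta_{\tK'}$. Then either both have core type, or some homeomorphism $L(p,q)\to L(p,q')$ carries $[K]$ to $[K']$.

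For every other $p$, there are knots $K,K'\subset L(p,1)$ with $\Delta_{\tK}=\Delta_{\tK'}$ of which exactly one has core type.
\end{corollary}

The first alternative is needed because all cores lift to unknots. The homeomorphism may reverse orientation, since $\Delta$ does not distinguish mirror images.

Finally, for general $p$ the hypothesis of Corollary \ref{noroots} cannot be replaced by a congruence modulo $t^N-1$, whatever $N$ is.

\begin{mainthm}\label{C}
Suppose that $(a,b)\sim_n(1,1)$ for every prime power $n\mid p$. Then for every $N\ge1$ there is a knot $K$ of type $(a,b)$ with $\Delta_{\tK}\equiv1\pmod{t^N-1}$.
\end{mainthm}

For example, this applies to the type $(16,22)$ in $L(35,32)$. Its self-linking number is $2/35$, whereas $q=32$ and $\bar q=23$. The last step of the proof in the arXiv version of \cite{PY} passes from the prime powers dividing $p$ to $p$ itself, using only congruences for $\Delta_{\tK}$. The example shows that this step needs further input. The statement of that theorem is correct, and our proof of Corollary \ref{noroots} does not use it.

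To my knowledge Theorems \ref{A}, \ref{B} and \ref{C} are new, except for the implication $\Leftarrow$ in Theorem \ref{B}(1), which is essentially \cite[Proposition 5]{PY}. The lower bound in Theorem \ref{A} uses the relation between knot signatures and $\rho$-invariants due to Casson and Gordon \cite{CG}. The use of such invariants to distinguish lens spaces goes back to Atiyah and Bott \cite{AB}. Our constructions adapt Levine's surgery method \cite{Le}. Gadgil \cite{Ga} used a related modification of knots to make $f_K$ trivial when $f_K\equiv1$ modulo $t^p-1$.

\section{The number $\nu_p(a,b)$}

Let $a,b$ be coprime positive integers prime to $p$. Put
\[
\kappa(t)=\frac{1+t}{1-t},\qquad
D(t)=\kappa(t^a)\kappa(t^b)-\kappa(t)\kappa(t^{ab}),\qquad
E(t)=\sum_{0<j<ab}\varepsilon(j)t^j.
\]

\begin{lemma}\label{nu}
We have $(1-t^{ab})D(t)=2E(t)$ and $E(1)=0$. The numbers $c_k$ depend only on $a,b$ modulo $p$. They all vanish if and only if $(a,b)$ is a core type.
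\end{lemma}

\begin{proof}
Since $a,b$ are coprime, the poles of $D$ away from $1$ are simple and lie at $ab$-th roots of unity. For $t=e^x$, both products in $D$ equal $4/(abx^2)+O(1)$, so $D$ is regular at $1$. Also $D(\infty)=0$. Hence $(1-t^{ab})D$ is a polynomial of degree less than $ab$ that vanishes at $1$.

Modulo $t^{ab}$, its power series agrees with that of $\kappa(t^a)\kappa(t^b)-\kappa(t)$, where $\kappa(t)=1+2t+2t^2+\cdots$. An integer $0<j<ab$ has at most one representation $xa+yb$ with $x,y\ge0$. In the three cases defining $\varepsilon(j)$, the coefficient of $t^j$ is therefore $2-2$, $4-2$ and $0-2$. The constant term is $0$. This proves the identity.

The $c_k$ are the discrete Fourier coefficients of the function $\eta\mapsto E(\eta)$ on the $p$-th roots of unity. By the identity, this function depends only on $a,b$ modulo $p$. It vanishes if and only if $D(\eta)=0$ for all $p$-th roots of unity $\eta\ne1$. This holds for core types, because $\kappa(t^{-1})=-\kappa(t)$.

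Conversely, clearing denominators in $D(\eta)=0$ gives
\[
(\eta^a+\eta^b)(1+\eta^{ab+1})=(1+\eta^{a+b})(\eta+\eta^{ab}).
\]
This also holds for $\eta=1$. So we have an equality of multisets in $\Z/p$:
\[
\{a,\ b,\ a+ab+1,\ b+ab+1\}=\{1,\ ab,\ a+b+1,\ a+b+ab\}.
\]
The element $1$ occurs on the left. Thus $a\equiv1$, $b\equiv1$, $a(b+1)\equiv0$ or $b(a+1)\equiv0$. Since $a,b$ are units, the type is a core type.
\end{proof}

Note that $\nu_p(a,b)\ge|E(\eta)|$ whenever $\eta^p=1$. If $b\equiv a$, choosing $\eta$ with $\eta^a=\zeta$ gives
\begin{equation}\label{growth}
\nu_p(a,a)\ \ge\ |\sin(\pi a/p)|\cot^2(\pi/p)-\cot(\pi/p).
\end{equation}
For odd $p$ and $a=(p+1)/2$, the right side is asymptotic to $p^2/\pi^2$.

\section{Surgery matrices}

Let $K\subset L=L(p,q)$ have type $(a,b)$ and exterior $X$. We have $H^2(X)\cong H_1(X,\partial X)\cong H_1(L,K)=0$, and $X$ has Euler characteristic $0$. So $H_1(X)$ is infinite cyclic, and $H_1(\partial X)$ maps onto it. Choose the generator $t$, written multiplicatively, so that the meridian of $K$ is $t^p$.

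\begin{lemma}\label{surgery}
$X$ is obtained from a solid torus $V$ by surgery on a nonempty framed link $\cL$ whose components are null-homotopic in $V$.
\end{lemma}

\begin{proof}
Filling $X$ along a curve representing $t$ shows that $X$ is the exterior of a knot $J$ in a homology sphere. Present this homology sphere by surgery on a framed link in $S^3$ disjoint from $J$. The linking matrix is unimodular, so by sliding $J$ over the components we can make all its linking numbers with them zero. Now unknot $J$ by crossing changes. Record each of them by a $\pm1$-framed unknot having linking number zero with $J$. Let $V$ be the exterior of the resulting unknot. If necessary, add a split $+1$-framed unknot to make the link nonempty.
\end{proof}

The surgery identifies $H_1(X)$ with $H_1(V)$, compatibly with the common boundary. Lift each component $\ell_i$ of $\cL$ to a curve $\tilde\ell_i$ in $\widetilde V=D^2\times\mathbb R$, and put
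\[
A_{ij}(t)=\sum_k\lk(\tilde\ell_i,t^k\tilde\ell_j)\,t^k,
\]
where the self-linking number of $\tilde\ell_i$ is its framing. For a matrix $B$ over $\Lambda$ write $B^*(t)=B(t^{-1})^T$. As in \cite{Le} and \cite[Chapter 7]{Ro}, we have $A^*=A$, and $A$ presents the first homology of the infinite cyclic cover of $X$. Thus $f_K=\pm\det A$.

Define the norm $\Nm_m\colon\Lambda\to\Lambda$ by
\[
(\Nm_mf)(t^m)=\prod_{\omega^m=1}f(\omega t).
\]
It is multiplicative, and it satisfies $\Nm_{nm}=\Nm_n\Nm_m$ and $\Nm_m(f(t^m))=f^m$. The roots of $\Nm_mf$ are the $m$-th powers of the roots of $f$, with multiplicity.

The exterior of $\tK$ has the same infinite cyclic cover as $X$, with deck group generated by $t^p$. Regarding $A$ as a presentation matrix over $\Z[t^{\pm p}]$ gives Hartley's formula \cite{Ha}:
\begin{equation}\label{hartley}
\Delta_{\tK}=\pm\Nm_pf_K.
\end{equation}
In particular $u(\Delta_{\tK})=u(\det A)$. Evaluating \eqref{hartley} at $1$ shows that each Hermitian matrix $A(\zeta^k)$ is nonsingular. Put $s_k=\sign A(\zeta^k)$.

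Fill $V$ along the meridian of $K$. This gives a lens space $M$ with $H_1(M)=\br{t\mid t^p}$ and a Heegaard core $C\subset M$. Surgery on $\cL$ turns $(M,C)$ into $(L,K)$. Let $W$ be the trace of this surgery, a cobordism from $M$ to $L$. The attaching circles are null-homotopic, so $H_1(M)\to H_1(W)$ is an isomorphism. The map $H_1(L)\to H_1(W)$ is a surjection of groups of order $p$, so it is also an isomorphism.

\begin{proposition}\label{signature}
We have $|s_{k+1}-s_k|=2|c_{-kab}|$ for every $k$. Hence
\[
\sum_{k=0}^{p-1}\tfrac12|s_{k+1}-s_k|=\nu_p(a,b).
\]
\end{proposition}

\begin{proof}
We use two properties of the Atiyah--Patodi--Singer invariant $\rho(Y,\chi)$ of a closed oriented $3$-manifold $Y$ with a character $\chi\colon H_1(Y)\to U(1)$; see \cite[\S2]{APS}. First, if $Y$ bounds a compact oriented $4$-manifold $W$ over which $\chi$ extends, then $\rho(Y,\chi)=\sign W-\sign_\chi W$. Second, if $Y=S^3/\br{g_{a,b}}$, then
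\[
\rho(Y,\chi)=\pm\frac1p\sum_{j=1}^{p-1}\bigl(\chi(g_{a,b})^j-1\bigr)\,\kappa(\zeta^{ja})\,\kappa(\zeta^{jb}),
\]
where the sign depends only on conventions. This is the usual cotangent sum, since $\kappa(e^{i\theta})=i\cot(\theta/2)$.

Suppose a longitude of $K$ on $\partial X=\partial V$ represents $t^e$. It is also a longitude of $C$. Since the meridian is $t^p$, both $K\subset L$ and $C\subset M$ have self-linking number $e/p$. Thus $e\equiv ab\pmod p$. As $C$ is a Heegaard core, the oriented pair $(M,C)$ has type $(1,e')$ for some $e'$. Comparing self-linking numbers gives $e'\equiv ab$.

Let $\chi_k$ be the character of $H_1(W)$ with $\chi_k(t)=\zeta^k$. It takes the value $\zeta^{kab}$ on both $[K]$ and $[C]$. Since $H_2(M;\C_{\chi_k})=0$, the group $H_2(W;\C_{\chi_k})$ has a basis given by the cores of the $2$-handles, capped off by null-homotopies in $V\times I$. The intersection matrix in this basis is $A(\zeta^k)$, up to transposition. Hence $\sign_{\chi_k}W=s_k$ and $\sign W=s_0$. The two properties of $\rho$ now give
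\[
s_k-s_0=\pm\frac1p\sum_{\eta^p=1,\ \eta\ne1}(\eta^{kab}-1)D(\eta),
\]
with a sign independent of $k$. By Lemma \ref{nu},
\[
s_{k+1}-s_k=\mp\frac2p\sum_{\eta^p=1}\eta^{kab}E(\eta)=\mp2c_{-kab}.\qedhere
\]
\end{proof}

The next lemma changes $A$ while keeping both $L$ and $[K]$ fixed.

\begin{lemma}\label{move}
Let $B$ be any matrix over $\Lambda$ of the same size as $A$. There is a knot $K'\subset L$, homologous to $K$, with
\[
f_{K'}=\pm\det\bigl(A+(1-t^p)B+(1-t^{-p})B^*\bigr).
\]
\end{lemma}

\begin{proof}
We construct a framed link $\cL'\subset V$ with null-homotopic components which has the displayed matrix and is isotopic to $\cL$ in $M$. By iteration, it suffices to treat the case where $B$ has a single nonzero entry $\pm t^k$, in position $(i,j)$. We use a Borromean move, equivalent to the delta move of \cite{MN}.

After finger moves of $\cL$ in $M\setminus C$, there is a cylinder $D^2\times I\subset M$ meeting $\cL\cup C$ in three vertical arcs, which belong to $\ell_i$, $\ell_j$ and $C$. If $i=j$, the first two are distinct arcs of $\ell_i$. In the disc punctured by the second and third arcs, let $x$ and $y$ be standard loops around $\ell_j$ and $C$ respectively. Replace the first arc by the graph of the loop $xyx^{-1}y^{-1}$. Inside the cylinder, use a constant horizontal framing before and after the move. Call the result $\cL'$.

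If we forget $C$, the loop becomes trivial. So $\cL'$ and $\cL$ are isotopic as framed links in $M$.

If instead we delete $x$ and $x^{-1}$, the loop again becomes trivial. So in $V$ the two links differ by two crossing changes, of opposite signs, between $\ell_i$ and $\ell_j$. A crossing change adds a signed monomial to the $(i,j)$ entry of $A$, and its conjugate to the $(j,i)$ entry; both are added when $i=j$. The two crossings are separated by $y$, which represents $t^{\pm p}$. So the total change is $(1-t^p)B+(1-t^{-p})B^*$, where $B$ has a single entry $\pm t^k$ in position $(i,j)$. Replacing $x$ by $x^{-1}$ reverses the sign. Leading the finger of $\ell_i$ around $V$ a suitable number of times gives any desired $k$.

An ambient isotopy of $M$ taking $\cL'$ to $\cL$ takes $C$ to a knot $C'\subset M\setminus\cL$. After surgery on $\cL$, this becomes a knot $K'\subset L$, whose exterior is the result of surgery on $\cL'\subset V$. In $H_1(W)$ we have $[K']=[C']=[C]=[K]$. Hence $[K']=[K]$ in $H_1(L)$.
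\end{proof}

\begin{corollary}\label{multiply}
If $g\in\Lambda$ is symmetric and $g\equiv1\pmod{t^p-1}$, then some knot $K'$ of the same type as $K$ has $f_{K'}=f_Kg$.
\end{corollary}

\begin{proof}
Put $S_k=t^k+t^{-k}$. The polynomials $(1-t^p)\beta+(1-t^{-p})\beta^*$ with $\beta\in\Lambda$ form the additive group generated by the $S_k-S_{k+p}$, $k\in\Z$. Modulo this group, $g-1$ is an integer combination of $1$ and the $S_k$ with $0<k\le p/2$. Such a combination is divisible by $t^p-1$ only if it is zero. So $g=1+(1-t^p)\beta+(1-t^{-p})\beta^*$ for some $\beta$.

Adding a split $+1$-framed unknot to $\cL$ replaces $A$ by $A\oplus(1)$. Now apply Lemma \ref{move} with $B=0\oplus(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{A}}

The last assertion of the theorem is contained in Lemma \ref{nu}.

\subsection*{No other values occur}
Let $u_k$ be the number of roots of $\det A$, with multiplicity, on the arc from $\zeta^k$ to $\zeta^{k+1}$. At a point of the circle where $A$ has nullity $d$, the determinant vanishes to order at least $d$, and the signature changes by at most $2d$. Hence $u_k\ge\frac12|s_{k+1}-s_k|$.

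On the circle $\det A$ is real, and its sign is given by the parity of the number of negative eigenvalues. So $u_k-\frac12|s_{k+1}-s_k|$ is even. Summing over $k$ and using Proposition \ref{signature}, we find that $u(\Delta_{\tK})-\nu$ is even and nonnegative. If $p$ is even, complex conjugation pairs off the arcs and fixes none of them. Paired arcs contribute equally, so the difference is then divisible by $4$.

\subsection*{All the listed values occur}
Let $N$ be one of the listed values. Start with any knot of type $(a,b)$ and its matrix $A$.

\emph{Step 1. There is a smooth function $H$ from the unit circle to the Hermitian matrices such that $H(\bar z)=\overline{H(z)}$, $H(\zeta^k)=A(\zeta^k)$ for all $k$, and $\det H$ has exactly $N$ zeros, all simple.}

The nonsingular Hermitian matrices of a given size and signature form a connected open set. On an arc from $\zeta^k$ to $\zeta^{k+1}$ contained in the closed upper half circle, define $H$ as follows. Move from $A(\zeta^k)$ to a diagonal matrix through nonsingular matrices. Then change the signs of diagonal entries one at a time, each passing through zero with nonzero derivative. Finally move to $A(\zeta^{k+1})$ through nonsingular matrices. This can be done with $\frac12|s_{k+1}-s_k|$ zeros, and any even number of zeros can be added.

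If $p$ is odd, the arc from $\zeta^{(p-1)/2}$ to $-1$ remains. On it we move to a diagonal matrix and make any desired number of sign changes, ending at a nonsingular real diagonal matrix. Note that $s_{(p-1)/2}=s_{(p+1)/2}$, so the arc containing $-1$ contributes nothing to $\nu$.

Take all these paths constant near their endpoints. The matrices $H(\pm1)$ are real, so $H$ extends smoothly by conjugation. By Proposition \ref{signature}, the number of zeros can be made equal to $N$.

\emph{Step 2. Passage to a matrix over $\Lambda$.}

The Fourier coefficients $H_j$ of $H$ are real matrices with $H_{-j}=H_j^T$. So $H$ can be approximated in the $C^1$ norm by a matrix $G=G^*$ over $\Q[t^{\pm1}]$. Choose $G$ so close to $H$ that $\det G$ has exactly $N$ zeros on the circle, all simple, and that the segment from $A(\zeta^k)$ to $G(\zeta^k)$ consists of nonsingular matrices for each $k$.

For positive integers $\lambda$ that clear the denominators of $G$, put
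\[
A_\lambda=A+\lambda(2-t^p-t^{-p})G.
\]
On the circle, $2-z^p-z^{-p}=|1-z^p|^2\ge0$. Choose a union $U$ of small open arcs around the points $\zeta^k$ such that, for $z\in\overline U$, every convex combination of $A(z)$ and $G(z)$ is nonsingular. Then neither $\det G$ nor any $\det A_\lambda$ vanishes on $\overline U$. Outside $U$,
\[
\frac{A_\lambda(z)}{\lambda|1-z^p|^2}\longrightarrow G(z)\qquad(\lambda\to\infty)
\]
in the $C^1$ norm. So for large $\lambda$, the polynomial $\det A_\lambda$ has exactly $N$ roots on the circle, all simple.

Lemma \ref{move} with $B=\lambda G$ gives a knot $K'$ of type $(a,b)$ with $f_{K'}=\pm\det A_\lambda$. By \eqref{hartley}, $u(\Delta_{\tK'})=N$. \qed

\section{Torus knot polynomials modulo a prime}

Write $t=w^2$ and $\br x=w^x-w^{-x}$. For coprime nonzero integers $a,b$, the Alexander polynomial of $T(a,b)$ is
\[
F_{a,b}=\frac{\br{ab}\br1}{\br a\br b}\in\Lambda.
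\]
It does not depend on the signs of $a$ and $b$.

\begin{proposition}\label{franz}
Let $n$ be a power of a prime $r$. Let $(a,b)$ and $(a',b')$ be coprime pairs of integers prime to $r$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(a,b)\sim_n(a',b')$;
\item[(ii)] $F_{a,b}\equiv F_{a',b'}\pmod{t^n-1}$;
\item[(iii)] $F_{a,b}\equiv F_{a',b'}\pmod{(r,t^n-1)}$.
\end{enumerate}
\end{proposition}

The equivalence of (i) and (ii) is classical. The implication (iii)$\Rightarrow$(i) takes the place of Franz's lemma in characteristic $r$.

\begin{proof}
(i)$\Rightarrow$(ii). Write an $n$-th root of unity other than $1$ as $e^{2i\theta}$, with $\theta=\pi k/n$ and with $k$ even if $n$ is odd. Then
\[
F_{a,b}(e^{2i\theta})=\frac{\sin(ab\theta)\sin\theta}{\sin(a\theta)\sin(b\theta)}.
\]
The right side is defined for all $a,b$ prime to $n$. It is symmetric in $a$ and $b$, even in each, and equal to $1$ if $a=1$. Replacing $a$ by $a+n$ multiplies it by $(-1)^{k(b-1)}=1$. Since also $F_{a,b}(1)=1$, we obtain (ii).

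(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). If $n\le4$, all pairs are equivalent. If $n=5$, there are two classes, represented by $(1,1)$ and $(2,3)$. Their polynomials $1$ and $1+t^{-1}(t-1)^2$ differ modulo $(5,(t-1)^5)$. Together with (i)$\Rightarrow$(iii), this settles $n=5$.

Now let $n\ge7$. After changing signs, we may assume that $a,b,a',b'$ are all $1$ modulo $4$ if $r=2$, and all $1$ modulo $3$ if $r=3$. Put
\[
(x_1,x_2,x_3)=(ab,a',b'),\qquad (y_1,y_2,y_3)=(a'b',a,b).
\]
We will show that
\begin{equation}\label{triples}
\{x_1,x_2,x_3\}=\{y_1,y_2,y_3\}\quad\text{as multisets in }(\Z/n)^\times/\{\pm1\}.
\end{equation}
This implies (i). Indeed, if $ab=a'b'$ in this group, then $\{a',b'\}=\{a,b\}$. Otherwise $ab\in\{a,b\}$ and $a'b'\in\{a',b'\}$, so each pair has an entry $\pm1$.

\smallskip
\emph{Valuations.} Work over $\F_r$, and let $v$ be the order of vanishing at $t=1$ on $\F_r(t)$. Put
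\[
R=\frac{F_{a,b}}{F_{a',b'}}=\prod_{i=1}^3\frac{\br{x_i}}{\br{y_i}}
=t^h\prod_{i=1}^3\gamma(x_i,y_i),\qquad
\gamma(x,y)=\frac{t^x-1}{t^y-1}.
\]
Here $h=\frac12\bigl((a'-1)(b'-1)-(a-1)(b-1)\bigr)$ is an integer. By (iii), $v(R-1)\ge n$.

For an integer $j\ne0$, $v(t^j-1)$ is the largest power of $r$ dividing $j$. For $x,y$ prime to $r$ we have
\begin{equation}\label{val}
v(\gamma(x,y)-1)=v(t^{x-y}-1)-1.
\end{equation}
In particular, the residue of $\gamma(x,y)$ modulo $(t-1)^{n-1}$ depends only on $x,y$ modulo $n$.

\smallskip
\emph{Four-element multisets.} Let $n'=n$ if $r$ is odd, and $n'=2n$ if $r=2$. We have $\prod\br{x_i}=\sum_{e\in\cE}\br e$, where
\[
\cE=\{x_1+x_2+x_3,\ \ x_1-x_2-x_3,\ \ -x_1+x_2-x_3,\ \ -x_1-x_2+x_3\}.
\]
Define $\cE'$ in the same way from the $y_i$. Regard $\cE$ and $\cE'$ as multisets in $\Z/n'$. The members of $\cE$ have sum zero, and their six pairwise sums are the $\pm2x_i$. The same holds for $\cE'$ and the $y_i$. So \eqref{triples} follows once we show that $\cE=\cE'$.

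Let $\varphi(k)$ be the multiplicity of $k$ in $\cE$ minus the multiplicity of $-k$. Define $\varphi'$ likewise. The Laurent polynomial $\prod\br{x_i}-\prod\br{y_i}=(R-1)\prod\br{y_i}$ is divisible by $(w-1)^{n'}=w^{n'}-1$. Therefore
\begin{equation}\label{phi}
\varphi\equiv\varphi'\pmod r.
\end{equation}

\smallskip
\emph{The case $r\ge5$.} The pairwise sums of $\cE$ are units. So each $k\ne0$ has multiplicity $\max(\varphi(k),0)$, and $\varphi$ determines $\cE$. The four members cannot all be equal, since they would then be zero. Hence $|\varphi|\le3$. The same statements hold for $\cE'$. If $r\ge7$, then \eqref{phi} gives $\varphi=\varphi'$, as required.

Suppose that $r=5$, so that $n\ge25$, and that $\varphi\ne\varphi'$. Both functions are odd, so $\varphi(k)-\varphi'(k)=5$ for some $k$. Replacing $(\cE,\cE',k)$ by $(\cE',\cE,-k)$ if necessary, we have $\varphi(k)=3$ and $\varphi'(k)=-2$. Thus
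\[
\cE=\{k,k,k,-3k\},\qquad \cE'=\{-k,-k,\alpha,\beta\},
\]
where $k$ is a unit and $\alpha,\beta\ne\pm k$. Away from $\pm k$ we have $|\varphi-\varphi'|\le3$, so $\varphi=\varphi'$ there. Since $-3k\notin\{0,\pm k\}$, this forces $\{\alpha,\beta\}=\{-3k,0\}$. The sum of $\cE'$ is then $-5k\ne0$, a contradiction.

\smallskip
\emph{The case $r=3$, $n\ge9$.} The first member of $\cE$ is $0$ modulo $3$, and the other three are $-1$ modulo $3$. The same holds for $\cE'$. On multiples of $3$ we have $|\varphi|,|\varphi'|\le1$, so $\varphi=\varphi'$ there. Thus the first members agree: $\sum x_i\equiv\sum y_i\pmod n$.

By \eqref{phi}, the multiplicity functions of the remaining triples agree modulo $3$. So either the triples are equal, or each consists of one element repeated three times. If $\cE\ne\cE'$, it follows that, modulo $n$,
\[
x_1\equiv x_2\equiv x_3,\qquad y_1\equiv y_2\equiv y_3,\qquad x_1-y_1\equiv\pm n/3.
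\]
Then $1\equiv R\equiv t^h\gamma(x_1,y_1)^3$ modulo $(t-1)^{n-1}$. By \eqref{val},
\[
v(\gamma(x_1,y_1)^3-1)=3(n/3-1)=n-3.
\]
Hence $v(t^h-1)=n-3$. This is impossible, because $n-3$ is not a power of $3$.

\smallskip
\emph{The case $r=2$, $n\ge8$.} All members of $\cE$ and $\cE'$ are $3$ modulo $4$. So \eqref{phi} says that $\cE$ and $\cE'$ have the same elements of odd multiplicity. There are such elements, because a multiset $\{k,k,l,l\}$ would have sum $4$ modulo $8$. If there are four of them, then $\cE=\cE'$. Otherwise
\[
\cE=\{k,k,\alpha,\beta\},\qquad \cE'=\{k',k',\alpha,\beta\},\qquad 2k\equiv2k'\pmod{2n}.
\]
Suppose $\cE\ne\cE'$, so that $k'=k+n$. The pairwise sums of $\cE$ are $\pm2k$ and two copies of $\pm(k+\alpha)$. Those of $\cE'$ are $\pm2k$ and two copies of $\pm(k+\alpha+n)$. All the $2x_i$ and $2y_i$ are $2$ modulo $8$, and $8\mid n$. So after reordering the $x_i$ and the $y_i$ we have, modulo $n$,
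\[
x_1\equiv y_1,\qquad x_2\equiv x_3,\qquad y_2\equiv y_3\equiv x_2+n/2.
\]
Then $1\equiv R\equiv t^h\gamma(x_2,y_2)^2$ modulo $(t-1)^{n-1}$. By \eqref{val},
\[
v(\gamma(x_2,y_2)^2-1)=2(n/2-1)=n-2.
\]
Hence $v(t^h-1)=n-2$. This is impossible, because $n-2$ is not a power of $2$.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Proposition \ref{franz}, it suffices to know that every knot $K$ of type $(a,b)$ satisfies
\[
\Delta_{\tK}\equiv F_{a,b}\pmod{(r,t^n-1)}.
\]
This is \cite[Proposition 5]{PY} applied to $K$ and $K_{a,b}$. We recall the argument.

The two knots are homotopic, so they differ by crossing changes. A crossing change from $K_-$ to $K_+$ lifts to $p$ crossing changes. The skein relation for the Conway polynomial gives $\nabla(\tK_+)=\sum_Sz^{|S|}\nabla(\tK_S)$. Here $S$ runs over the subsets of these $p$ crossings, and $\tK_S$ is obtained from $\tK_-$ by smoothing the crossings in $S$.

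The subgroup of order $n$ of the deck group permutes the subsets, and subsets in one orbit give equal terms. Nontrivial orbits have size divisible by $r$, and a fixed subset has size divisible by $n$. Hence $\nabla(\tK_+)\equiv\nabla(\tK_-)$ modulo $(r,z^n)$. Substituting $z=t^{-1/2}-t^{1/2}$ gives the congruence.
\end{proof}

For the constructions we need three facts about coprime positive integers $a,b$.

\begin{enumerate}
\item[(F1)] If $ab$ is prime to $p$, then $f_{K_{a,b}}=F_{a,b}$. Indeed, $K_{a,b}$ lies on the Heegaard torus, and it winds $a$ times along one solid torus and $b$ times along the other. By van Kampen's theorem its group is $\br{x,y\mid x^a=y^b}$, the group of $T(a,b)$.
\item[(F2)] If $m$ is prime to $ab$, then $\Nm_mF_{a,b}=\pm F_{a,b}$. Indeed, taking $m$-th powers permutes the roots of $F_{a,b}$, and both sides are symmetric with leading coefficient $\pm1$.
\item[(F3)] If $m$ is prime to $ab$, then $F_{a,b}(t^j)$ is a unit of $\Lambda/(t^m-1)$ for every $j$. For $j=1$, multiplication by it has determinant $(\Nm_mF_{a,b})(1)=\pm1$. For other $j$, apply the ring endomorphism $t\mapsto t^j$.
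\end{enumerate}

\begin{lemma}\label{glue}
Let $N\ge1$, and let $(a,b)$ and $(a',b')$ be coprime pairs of positive integers prime to $pN$. Suppose that $(a,b)\sim_n(a',b')$ for every prime power $n\mid p$. Put $F=F_{a,b}$ and $F'=F_{a',b'}$. Then there are symmetric $g,g'\in\Lambda$ such that
\[
g\equiv1\pmod{t^p-1},\qquad g'\equiv1\pmod{t^{pN}-1},
\]
and $\Nm_p(Fg)=\pm\Nm_p(F'g')$.
\end{lemma}

\begin{proof}
For each maximal prime power $n$ dividing $p$, put $m=p/n$ and
\[
P_m=F(t)^mF'(t^m),\qquad Q_m=F'(t)^mF(t^m).
\]
By (F2), both $\Nm_mP_m$ and $\Nm_mQ_m$ equal $\pm(FF')^m$. Hence $\Nm_pP_m=\pm\Nm_pQ_m$.

By Proposition \ref{franz}, $F\equiv F'$ modulo $t^n-1$. So $F(t^m)\equiv F'(t^m)$ modulo $t^p-1$. By (F3) all these polynomials are units modulo $t^{pN}-1$, and therefore
\[
P_m/Q_m=(F/F')^m\quad\text{in }(\Lambda/(t^p-1))^\times.
\]

The numbers $m$ have greatest common divisor $1$. Choose integers $k_m$ with $\sum k_mm=1$, and put
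\[
P=\prod_{k_m>0}P_m^{k_m}\prod_{k_m<0}Q_m^{-k_m},\qquad
Q=\prod_{k_m>0}Q_m^{k_m}\prod_{k_m<0}P_m^{-k_m}.
\]
These polynomials are symmetric. They satisfy $\Nm_pP=\pm\Nm_pQ$, and $F'P\equiv FQ$ modulo $t^p-1$.

The polynomial $FQ$ is a unit modulo $t^{pN}-1$. By the Cayley--Hamilton theorem, its inverse is represented by an integer polynomial in $FQ$. Call this representative $G$; it is symmetric. Put $g=F'PG$ and $g'=FQG$. The two congruences hold. Finally, $Fg=(FF'G)P$ and $F'g'=(FF'G)Q$ have the same norm up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Necessity follows from part (1). For sufficiency, represent each $\tau_i$ by a coprime pair of positive integers, and let $F_i$ be its torus knot polynomial. For each $i\ge1$, Lemma \ref{glue} with $N=1$ gives symmetric $g_i,g_i'\equiv1\pmod{t^p-1}$ with $\Nm_p(F_0g_i)=\pm\Nm_p(F_ig_i')$.

By (F1) and Corollary \ref{multiply}, there are knots $K_i$ of type $\tau_i$ with
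\[
f_{K_0}=F_0\prod_{j=1}^lg_j,\qquad
f_{K_i}=F_i\,g_i'\prod_{1\le j\le l,\ j\ne i}g_j\quad(i\ge1).
\]
These polynomials have the same norm up to sign. By \eqref{hartley} and the normalization $\Delta(1)=1$, all the lifts have the same Alexander polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Suppose that $p=n$ is a prime power, or that $p=2n$ with $n$ an odd prime power. Then $(\Z/p)^\times\to(\Z/n)^\times$ is an isomorphism. By Theorem \ref{B}(1), the types of $K$ and $K'$ are related by $\sim_p$. If they are not both core types, they differ by changes of sign and possibly an exchange of the entries. These operations are realized by conjugating or exchanging the coordinates of $\C^2$. This gives the homeomorphism.

For any other $p$, at least two of the maximal prime powers dividing $p$ exceed $2$. Choose $e$ congruent to $-1$ modulo one of these two, and to $1$ modulo all the other maximal prime powers. Then $e\not\equiv\pm1\pmod p$. Apply Theorem \ref{B}(2) to the types $(1,1)$ and $(e,e)$, both of which lie in $L(p,1)$.
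\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Dirichlet's theorem, we may represent the type by distinct primes $a,b$ not dividing $pN$. Apply Lemma \ref{glue} with $(a',b')=(1,1)$, so that $F'=1$. By (F1) and Corollary \ref{multiply}, some knot $K$ of type $(a,b)$ has $f_K=Fg$. Then $\Delta_{\tK}=\pm\Nm_pg'$.

The polynomial $g'$ equals $1$ at every $pN$-th root of unity. So $\Nm_pg'$ equals $1$ at every $N$-th root of unity. Evaluating at $1$ shows that the sign is $+$. Hence $\Delta_{\tK}\equiv1\pmod{t^N-1}$.
\end{proof}

\end{document}
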